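\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A dispersion scan determines every integrable pulse\\ whose spectrum has no gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an integrable pulse whose spectrum is an interval is determined, up to a constant phase and a time shift, by its second-harmonic dispersion scan. An arbitrarily narrow band of second-harmonic frequencies can be enough. For spectra with finitely many bands and dispersion of at most third order, we find all ambiguities.
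\end{abstract}

\section{Introduction}

We study whether a pulse $f \in L^1(\R) \cap L^2(\R)$ is determined by the magnitude of
\begin{equation}\label{eq:dscan}
    \calD f(z,\Omega) := \int_\R \hat f(x)\, \hat f(\Omega-x)\, \rme^{\rmi z (k(x) + k(\Omega-x))} \dd x, \qquad (z,\Omega) \in \R^2,
\end{equation}
where $k$ is a known, strictly convex function. This is the phase retrieval problem behind the \emph{dispersion scan} (d-scan), a standard method for measuring ultrashort laser pulses. The pulse passes through a variable amount $z$ of material with dispersion law $k$ and is then frequency doubled. A spectrometer records the \emph{trace} $\abs{\calD f}^2$. Multiplying $f$ by a unimodular constant or shifting it in time leaves the trace unchanged, and the question is whether anything else does.

Scanning a known spectral phase before frequency doubling was used for pulse measurement in \cite{lozovoy}, and the d-scan was introduced in \cite{miranda1}. The work closest to ours is \cite{loriot}, where the stationary phase approximation for large $\abs{z}$ is used to obtain $\lvert \hat f \rvert$ and the second derivative of the phase of $\hat f$. That approach needs a smooth spectrum, and it does not relate the phases on the two sides of a zero of $\hat f$. In practice, pulses are retrieved numerically \cite{geib,sytcevich}, and retrieval has been observed to succeed even when only part of the second-harmonic spectrum is available \cite{miranda2}. For the competing method of frequency-resolved optical gating there are both examples of non-uniqueness \cite{keusters,seifert} and uniqueness theorems for generic discrete signals \cite{bendory1,bendory2}. For the d-scan we know of no general uniqueness theorem.

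In this paper, we prove such a theorem. If $\supp \hat f$ is an interval, then the trace determines $f$ up to a constant phase and a time shift. There is no genericity assumption, $\hat f$ need not be differentiable, and it may have any nowhere dense set of zeros in its support. Moreover, the trace on an open band of frequencies $\Omega$ already determines every part of $\hat f$ that contributes to that band (Theorem~\ref{thm:main}). In particular, a time-limited pulse is determined by any such band, however narrow. We also treat spectra that consist of finitely many bands (Theorem~\ref{thm:bands}). The relative delays of the bands are always determined. If $k$ is a polynomial of degree at most three, we describe exactly which relative phases are lost.

\begin{remark}
    We do not treat pulses that are only square-integrable, and we do not classify the ambiguities of spectra with infinitely many gaps. Integrability makes $\hat f$ continuous, and the proof uses this.
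\end{remark}

\subsection*{Notation}

We write $X := L^1(\R) \cap L^2(\R)$ and $\hat f(x) := \int_\R f(t) \rme^{-\rmi t x} \dd t$. For $f,g \in X$, we set
\begin{equation*}
    f \sim g :\iff \exists\, \alpha,\beta \in \R \ \ \forall x \in \R : \ \hat g(x) = \rme^{\rmi(\alpha + \beta x)} \hat f(x).
\end{equation*}
The \emph{spectrum} $\supp \hat f$ is the closure of the open set $\{\hat f \neq 0\}$. For $A,B \subset \R$, we write $A \pm B := \{a \pm b \,;\, a \in A,\ b \in B\}$ and $2A := \{2a \,;\, a \in A\}$. The interior of an interval $J$ is $J^\circ$ and its length is $\abs{J}$. Two intervals \emph{overlap} if their interiors meet. Functions on $(0,\infty)$ are extended by zero, $\ast$ is convolution on $\R$, and $\tilde u(\sigma) := \overline{u(-\sigma)}$. Square roots are principal.

\subsection*{Definitions and basic notions}

Throughout, $k : \R \to \R$ is smooth and $k'' \geq \kappa$ for some $\kappa > 0$. If the spectra of the pulses lie in a compact interval, only the values of $k$ on that interval matter. It is then enough that $k''$ has no zero there, since we can extend $k$ and, if necessary, replace $z$ by $-z$.

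Fix $\omega \in \R$. The following objects depend on $\omega$, but we leave this out of the notation. For $f \in X$, let
\begin{equation*}
    s(\eta) := k(\omega+\eta) + k(\omega-\eta) - 2k(\omega), \qquad h_f(\eta) := \hat f(\omega+\eta)\, \hat f(\omega-\eta).
\end{equation*}
Both functions are even, and $h_f$ is continuous and integrable. We have $s'' \geq 2\kappa$ and $s(\eta) = k''(\omega)\eta^2 + O(\eta^4)$, so $s$ is a diffeomorphism of $(0,\infty)$. We can therefore define a continuous function $H_f \in L^1(0,\infty)$ by
\begin{equation*}
    H_f(s(\eta)) := \frac{2 h_f(\eta)}{s'(\eta)}, \qquad \eta > 0.
\end{equation*}
It satisfies
\begin{equation}\label{eq:edge}
    H_f(\sigma) = \frac{\hat f(\omega)^2 + o(1)}{\sqrt{k''(\omega)\, \sigma}}, \qquad \sigma \downarrow 0.
\end{equation}
The function
\begin{equation*}
    \Phi_f(z) := \int_\R h_f(\eta)\, \rme^{\rmi z s(\eta)} \dd \eta = \int_0^\infty H_f(\sigma)\, \rme^{\rmi z \sigma} \dd \sigma
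\end{equation*}
is continuous for $\Im z \geq 0$ and holomorphic for $\Im z > 0$. Substituting $x = \omega + \eta$ in equation~\eqref{eq:dscan} gives
\begin{equation}\label{eq:autocorrelation}
    \abs{\calD f(z,2\omega)}^2 = \abs{\Phi_f(z)}^2 = \int_\R (H_f \ast \tilde H_f)(\tau)\, \rme^{\rmi z \tau} \dd \tau, \qquad z \in \R.
\end{equation}

\section{Preliminaries}

By equation~\eqref{eq:autocorrelation}, each frequency $\omega$ poses a one-dimensional Fourier phase retrieval problem for $H_f$. Taken alone, such a problem has many solutions, because zeros of $\Phi_f$ can be reflected in the real axis \cite{akutowicz}. We remove this freedom in three steps.

\begin{enumerate}
    \item If $\hat f(\omega) \neq 0$, then $\Phi_f$ has no zeros near infinity in the closed upper half-plane.
    \item If $g$ has the same trace as $f$, then $\Phi_g/\Phi_f$ extends by reflection to a function that is holomorphic at infinity. Hence $H_g$ is a Volterra transform of $H_f$.
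    \item We let $\omega$ vary. The Volterra relation forces the phase of $\hat g/\hat f$ to be locally affine, and this in turn forces the Volterra kernel to vanish.
\end{enumerate}

Controlling the zeros through the behaviour at infinity, as in item 1, is a familiar method in phase retrieval and phaseless inverse scattering \cite{kst,klibanov}. Here it takes the form of a stationary phase limit, which holds without any differentiability of $\hat f$.

\begin{lemma}\label{lem:stationary}
    Let $f \in X$ and $\omega \in \R$. Then, uniformly as $\abs{z} \to \infty$ with $\Im z \geq 0$,
    \begin{equation*}
        \sqrt{-\rmi z}\; \Phi_f(z) \to \sqrt{\frac{\pi}{k''(\omega)}}\; \hat f(\omega)^2.
    \end{equation*}
\end{lemma}

\begin{proof}
    By continuity, it suffices to consider $\Im z > 0$. Both factors of $h_f$ are Fourier transforms of integrable functions, so $h_f = \hat p$ for some $p \in L^1(\R)$. We will show that, for every $p \in L^1(\R)$,
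    \begin{equation}\label{eq:functional}
        \Lambda_z(p) := \sqrt{-\rmi z} \int_\R \hat p(\eta)\, \rme^{\rmi z s(\eta)} \dd \eta \to \sqrt{\frac{\pi}{k''(\omega)}}\; \hat p(0).
    \end{equation}

    First, the functionals $\Lambda_z$ are uniformly bounded on $L^1(\R)$. By Fubini's theorem, this follows from
    \begin{equation*}
        \abs{\int_\R \rme^{-\rmi y \eta + \rmi z s(\eta)} \dd \eta} \leq \frac{C}{\sqrt{\kappa \abs{z}}}, \qquad y \in \R,\ \Im z > 0,
    \end{equation*}
    with an absolute constant $C$. If $\Im z \geq \abs{z}/2$, this estimate follows from $s(\eta) \geq \kappa \eta^2$. Otherwise $\abs{\Re z} \geq \abs{z}/2$, and we use van der Corput's lemma \cite[Chapter~VIII, \S 1.2]{stein}: if $\varphi$ is real and $\abs{\varphi''} \geq \lambda > 0$ on $[a,b]$, then
    \begin{equation*}
        \abs{\int_a^b \rme^{\rmi \varphi} \chi} \leq C' \lambda^{-1/2} \left( \abs{\chi(b)} + \int_a^b \abs{\chi'} \right).
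    \end{equation*}
    We apply it with $\varphi(\eta) = -y\eta + (\Re z) s(\eta)$, $\lambda = \kappa \abs{z}$ and $\chi = \rme^{-(\Im z) s}$. This amplitude vanishes at infinity and has total variation $2$.

    It is therefore enough to prove \eqref{eq:functional} on the dense set of those $p$ with $\hat p \in C_c^\infty(\R)$. The map $v = \eta \sqrt{s(\eta)/\eta^2}$ is a smooth diffeomorphism of $\R$. It turns the integral in \eqref{eq:functional} into $\int_\R \hat q(v) \rme^{\rmi z v^2} \dd v$, where $q$ is a Schwartz function and $\hat q(0) = \hat p(0)/\sqrt{k''(\omega)}$. Evaluating the Gaussian integral, we get
    \begin{equation*}
        \Lambda_z(p) = \sqrt{\pi} \int_\R q(y)\, \rme^{-\rmi y^2/(4z)} \dd y.
    \end{equation*}
    The exponential has modulus at most one and tends to one. Dominated convergence gives the limit $\sqrt{\pi}\, \hat q(0)$.
\end{proof}

For item 2, we allow the two traces to differ by a positive factor. This costs nothing and will be used in Remark~\ref{rem:calibration}.

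\begin{lemma}\label{lem:volterra}
    Let $f,g \in X$, $\omega \in \R$, $\mu > 0$ and $Z \geq 0$. Suppose that $\hat f(\omega) \neq 0$ and that $\abs{\Phi_g(z)} = \mu \abs{\Phi_f(z)}$ for all real $z$ with $\abs{z} \geq Z$. Then $c := \hat g(\omega)^2/\hat f(\omega)^2$ has modulus $\mu$, and there is an entire function $\gamma$ with $\gamma(0) \in \R$ such that
    \begin{equation}\label{eq:volterra}
        H_g(\sigma) = c \left( H_f(\sigma) + \int_0^\sigma \gamma(\sigma-\tau) H_f(\tau) \dd \tau \right), \qquad \sigma > 0.
    \end{equation}
\end{lemma}

\begin{proof}
    Lemma~\ref{lem:stationary}, applied along the real axis, gives $\abs{c} = \mu$. The same lemma provides $R > Z$ such that neither $\Phi_f$ nor $\Phi_g$ vanishes on $\{\Im z \geq 0,\ \abs{z} > R\}$. On this set, $B := \Phi_g/(c\Phi_f)$ is continuous and zero-free. It is holomorphic in the interior, has modulus one at real points, and tends to one at infinity.

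    By the reflection principle, the formula $B(z) := 1/\overline{B(\overline z)}$ extends $B$ holomorphically to $\{\abs{z} > R\}$. The singularity at infinity is removable, so
    \begin{equation*}
        B(z) = 1 + \sum_{n \geq 1} b_n (-\rmi z)^{-n}, \qquad \abs{b_n} \leq C (2R)^n.
    \end{equation*}
    For large real $z$, we have $1 = \abs{B(z)}^2 = 1 - 2 (\Im b_1)/z + O(z^{-2})$. Hence $b_1$ is real.

    Put $\gamma(\sigma) := \sum_{n \geq 0} b_{n+1} \sigma^n/n!$. This function is entire and of exponential type, $\gamma(0) = b_1$, and
    \begin{equation*}
        \int_0^\infty \gamma(\sigma)\, \rme^{-p\sigma} \dd \sigma = B(\rmi p) - 1, \qquad p > 2R.
    \end{equation*}
    The identity $\Phi_g(\rmi p) = c B(\rmi p) \Phi_f(\rmi p)$ thus says that the two sides of equation~\eqref{eq:volterra} have the same Laplace transform for $p > 2R$. Both sides are continuous on $(0,\infty)$, so they are equal.
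\end{proof}

Item 3 rests on a classical theorem of Schwarz from the theory of trigonometric series (see \cite{zygmund}). We include its short proof.

\begin{lemma}[Schwarz]\label{lem:schwarz}
    Let $\psi$ be a continuous real function on an open interval. Suppose that, at every point $\omega$ of the interval,
    \begin{equation*}
        \psi(\omega+\eta) + \psi(\omega-\eta) - 2\psi(\omega) = o(\eta^2), \qquad \eta \to 0.
    \end{equation*}
    Then $\psi$ is affine.
\end{lemma}

\begin{proof}
    Suppose not. After subtracting an affine function and possibly changing the sign, we may assume that $\psi(a) = \psi(b) = 0$ and that $\psi$ is positive somewhere in $(a,b)$. For small $\varepsilon > 0$, the function $\psi(x) + \varepsilon (x-a)(x-b)$ attains its maximum over $[a,b]$ at an interior point. Its symmetric second differences at that point are non-positive. But they equal $2\varepsilon\eta^2 + o(\eta^2)$, a contradiction.
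\end{proof}

\begin{proposition}\label{prop:local}
    Let $f,g \in X$ and $Z \geq 0$, and let $I$ be an open interval on which $\hat f$ has no zeros. Suppose that, for some function $\mu : I \to (0,\infty)$,
    \begin{equation*}
        \abs{\calD g(z,2\omega)} = \mu(\omega) \abs{\calD f(z,2\omega)}, \qquad \abs{z} \geq Z,\ \omega \in I.
    \end{equation*}
    Then there are $\alpha,\beta \in \R$ such that
    \begin{equation*}
        U(\omega) := \frac{\hat g(\omega)}{\hat f(\omega)} = \sqrt{\mu(\omega)}\; \rme^{\rmi(\alpha + \beta\omega)}, \qquad \omega \in I.
    \end{equation*}
    If $\mu = 1$ on $I$, then moreover
    \begin{equation}\label{eq:reflection}
        \hat g(y)\, \hat g(2\omega-y) = U(\omega)^2\, \hat f(y)\, \hat f(2\omega-y), \qquad y \in \R,\ \omega \in I.
    \end{equation}
\end{proposition}

\begin{proof}
    Lemma~\ref{lem:volterra} gives $\abs{U}^2 = \mu > 0$. Since $U$ is continuous, we can write $U = \sqrt{\mu}\, \rme^{\rmi\psi}$ with a continuous real function $\psi$ on $I$.

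    Fix $\omega \in I$ and let $\gamma$ be the corresponding kernel from Lemma~\ref{lem:volterra}. Suppose that $\gamma(\sigma) = \gamma_m \sigma^m + O(\sigma^{m+1})$ for some $m \geq 0$, where $\gamma_m$ is allowed to vanish. By equation~\eqref{eq:edge},
    \begin{equation*}
        \frac{1}{H_f(\sigma)} \int_0^\sigma \gamma(\sigma-\tau) H_f(\tau) \dd \tau = C_m \gamma_m \sigma^{m+1} + o(\sigma^{m+1}), \qquad C_m := \int_0^1 \frac{(1-u)^m}{\sqrt{u}} \dd u > 0.
    \end{equation*}
    We now divide equation~\eqref{eq:volterra} by $cH_f(\sigma)$ and put $\sigma = s(\eta)$. This yields
    \begin{equation}\label{eq:expansion}
        \frac{U(\omega+\eta)\, U(\omega-\eta)}{U(\omega)^2} = 1 + C_m \gamma_m \bigl( k''(\omega) \eta^2 \bigr)^{m+1} + o(\eta^{2m+2}), \qquad \eta \to 0.
    \end{equation}

    Take $m = 0$. Since $\gamma_0 = \gamma(0)$ is real, the principal argument of the right-hand side is $o(\eta^2)$. For small $\eta$, the principal argument of the left-hand side is $\psi(\omega+\eta) + \psi(\omega-\eta) - 2\psi(\omega)$. As $\omega \in I$ was arbitrary, Lemma~\ref{lem:schwarz} shows that $\psi$ is affine.

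    Now let $\mu = 1$ on $I$, and fix $\omega \in I$ again. The left-hand side of equation~\eqref{eq:expansion} then equals one for all small $\eta$. So $\gamma$ cannot have a first non-zero Taylor coefficient, which means that $\gamma = 0$. Equation~\eqref{eq:volterra} becomes $H_g = cH_f$ on all of $(0,\infty)$. Hence $h_g = U(\omega)^2 h_f$ on $\R$, which is equation~\eqref{eq:reflection}.
\end{proof}

\section{The main result}

Equation~\eqref{eq:reflection} carries information from a frequency $y$ to its mirror image $2\omega - y$, however far away that is. Reflections about two different centres compose to a translation, so repeated reflections reach across the spectrum and past the zeros of $\hat f$. Two reflections are combined in a similar way in \cite{wellershoff}, where they act on the zeros of an entire function.

\begin{theorem}[Main result]\label{thm:main}
    Let $f,g \in X$ and $Z \geq 0$. Let $J \subset \supp \hat f$ be a closed interval with non-empty interior, and let $I$ be an open interval. Both intervals may be unbounded. If
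    \begin{equation}\label{eq:same_trace}
        \abs{\calD f(z,2\omega)} = \abs{\calD g(z,2\omega)}, \qquad \abs{z} \geq Z,\ \omega \in I,
    \end{equation}
    then there are $\alpha,\beta \in \R$ such that
    \begin{equation*}
        \hat g(x) = \rme^{\rmi(\alpha+\beta x)} \hat f(x), \qquad x \in J \cap (2I - J).
    \end{equation*}
\end{theorem}

\begin{proof}
    Write $J^\circ = (a,b)$ and $S := \{\hat f \neq 0\}$. The open set $S \cap J^\circ$ is dense in $J^\circ$. We may assume that $I \cap J^\circ =: (i_-,i_+)$ is non-empty, since otherwise $J \cap (2I-J)$ is empty.

    Choose a non-empty open interval $I_0 \subset (i_-,i_+) \cap S$. By Proposition~\ref{prop:local}, we can replace $g$ by an equivalent pulse so that $\hat g = \hat f$ on $I_0$. Let $(c,d)$ be the largest open interval with $I_0 \subset (c,d) \subset (a,b)$ on which $\hat g = \hat f$, and put
    \begin{equation*}
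        (m_-,m_+) := (c,d) \cap (i_-,i_+).
    \end{equation*}

    Let $\omega \in (m_-,m_+) \cap S$ and $y \in (c,d) \cap S$. We apply Proposition~\ref{prop:local} on a small interval around $\omega$. Since $U(\omega) = 1$ and $\hat g(y) = \hat f(y) \neq 0$, equation~\eqref{eq:reflection} gives $\hat g(2\omega-y) = \hat f(2\omega-y)$. By density and continuity,
    \begin{equation*}
        \hat g = \hat f \quad \text{on} \quad (2m_- - d,\ 2m_+ - c).
    \end{equation*}
    This interval contains $(m_-,m_+)$ and therefore overlaps $(c,d)$. The maximality of $(c,d)$ now gives the two implications
    \begin{equation*}
        c > a \implies c \leq 2m_- - d, \qquad\qquad d < b \implies d \geq 2m_+ - c.
    \end{equation*}
    If both $c > a$ and $d < b$, then $c + d \leq 2m_- < 2m_+ \leq c + d$, which is absurd.

    The two remaining cases are symmetric, so assume that $d = b$. If also $c = a$, then $\hat g = \hat f$ on $J$ and we are done. Otherwise $c$ is finite and $c \leq 2m_- - b$. This excludes $m_- = c$, so $m_- = i_-$ and $c \leq 2i_- - b$. Now let $x,y \in J^\circ$ have their midpoint in $I$. Then $x > 2i_- - y > 2i_- - b \geq c$, so $x \in (c,d)$. Such points $x$ are dense in $J \cap (2I-J)$, and continuity finishes the proof.
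\end{proof}

If $J$ is the whole spectrum of $f$, the set $J \cap (2I-J)$ is the natural limit of what can be recovered. Indeed, changing $\hat f$ on $J \setminus (2I-J)$ does not change $\calD f(z,2\omega)$ for any $\omega \in I$. In the following cases the whole pulse is recovered.

\begin{corollary}\label{cor:uniqueness}
    Let $f,g \in X$ satisfy equation~\eqref{eq:same_trace} for some $Z \geq 0$ and some non-empty open interval $I$. Then $f \sim g$ under each of the following assumptions.
    \begin{enumerate}
        \item[(a)] The spectrum of $f$ is an interval and $I = \R$.
        \item[(b)] The spectrum of $f$ is $\R$. This holds, for instance, if $f \neq 0$ has compact support.
        \item[(c)] The spectrum of $f$ is a compact interval which contains the spectrum of $g$, and $I$ contains its midpoint.
    \end{enumerate}
\end{corollary}

\begin{proof}
    We may assume that $J := \supp \hat f$ is non-empty, since in case (a) Lemma~\ref{lem:stationary} gives $\lvert \hat g \rvert = \lvert \hat f \rvert$ on $\R$. In all three cases $J \subset 2I - J$ and $\supp \hat g \subset J$, so Theorem~\ref{thm:main} applies. If $f \neq 0$ has compact support, then $\hat f$ is entire and its real zeros are isolated.
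\end{proof}

An experiment can only scan a limited set of values $z$. For bandlimited pulses, this loses no information. The sampling argument below is the one used for Gabor magnitudes in \cite{wellershoff}.

\begin{lemma}\label{lem:sampling}
    Let the spectra of $f,g \in X$ lie in a compact interval $K$ of positive length, and put
    \begin{equation*}
        \Delta := \max_{x,y \in K} \Bigl( k(x) + k(y) - 2k\bigl(\tfrac{x+y}{2}\bigr) \Bigr).
    \end{equation*}
    Let $E \subset \R$ be either a set with a finite accumulation point or a translate of $\tfrac{\pi}{\Delta}\Z$. If $\omega \in \R$ and $\abs{\calD f(z,2\omega)} = \abs{\calD g(z,2\omega)}$ for $z \in E$, then the same holds for all $z \in \R$.
\end{lemma}

\begin{proof}
    The function $H_f \ast \tilde H_f$ is supported in $[-\Delta,\Delta]$. By equation~\eqref{eq:autocorrelation}, $\abs{\Phi_f}^2$ therefore extends from $\R$ to an entire function of exponential type at most $\Delta$. By Lemma~\ref{lem:stationary}, it is square-integrable on $\R$. The same is true for $g$. The claim follows from the identity theorem for the first kind of set $E$, and from the Nyquist--Shannon sampling theorem for the second.
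\end{proof}

It remains to see what happens when the spectrum has gaps. A frequency $\omega$ inside a gap is not covered by Proposition~\ref{prop:local}, so a different argument is needed there. We will use Titchmarsh's convolution theorem \cite{titchmarsh}: if $u,v \in L^1(\R)$ are non-zero and compactly supported, then $\max \supp (u \ast v) = \max \supp u + \max \supp v$.

\begin{theorem}\label{thm:bands}
    Let $f,g \in X$. Suppose that $\supp \hat f = J_1 \cup \dots \cup J_n$, where the $J_j = [a_j,b_j]$ are disjoint compact intervals in increasing order.
    \begin{enumerate}
        \item[(a)] If $\abs{\calD f} = \abs{\calD g}$, then there are $\alpha_1,\dots,\alpha_n,\beta \in \R$ such that
        \begin{equation}\label{eq:band_phases}
            \supp \hat g = \supp \hat f, \qquad \hat g(x) = \rme^{\rmi(\alpha_j + \beta x)} \hat f(x), \quad x \in J_j,\ j = 1,\dots,n.
        \end{equation}
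        \item[(b)] Suppose that $k$ is a polynomial of degree at most three on $[a_1,b_n]$. Then $\abs{\calD f} = \abs{\calD g}$ if and only if equation~\eqref{eq:band_phases} holds and
        \begin{equation}\label{eq:additive}
            \alpha_i + \alpha_j \equiv \alpha_l + \alpha_m \pmod{2\pi} \quad \text{whenever } J_i + J_j \text{ and } J_l + J_m \text{ overlap.}
        \end{equation}
    \end{enumerate}
    For arbitrary $k$, conditions \eqref{eq:band_phases} and \eqref{eq:additive} are still sufficient for $\abs{\calD f} = \abs{\calD g}$, and the relations \eqref{eq:additive} with $l = m$ are still necessary.
\end{theorem}

\begin{proof}
    Given $\omega$ and $i \leq j$, let
    \begin{equation*}
        P_{ij} := \{ \eta \geq 0 \,;\, \omega - \eta \in J_i,\ \omega + \eta \in J_j \}.
    \end{equation*}
    These sets are disjoint compact intervals, possibly empty, and $h_f$ vanishes at all other $\eta \geq 0$. The interval $P_{ij}$ has positive length exactly when $2\omega \in (J_i + J_j)^\circ$. In that case we call it a \emph{piece}. Since $\hat f \neq 0$ on an open dense subset of each band, $h_f \neq 0$ on an open dense subset of each piece.

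    \emph{Sufficiency.} If \eqref{eq:band_phases} and \eqref{eq:additive} hold, then for every $\omega$ the function $h_g$ is almost everywhere equal to one unimodular constant times $h_f$. Hence the traces agree.

    From now on, let $\abs{\calD f} = \abs{\calD g}$. By equation~\eqref{eq:autocorrelation},
    \begin{equation}\label{eq:same_autocorrelation}
        H_f \ast \tilde H_f = H_g \ast \tilde H_g \quad \text{almost everywhere, for every } \omega \in \R.
    \end{equation}

    \emph{The delays.} Lemma~\ref{lem:stationary} gives $\lvert \hat g \rvert = \lvert \hat f \rvert$. Theorem~\ref{thm:main}, applied to each band, gives $\hat g(x) = \rme^{\rmi(\alpha_j + \beta_j x)} \hat f(x)$ on $J_j$. After a time shift of $g$, we may assume that $\beta_1 = 0$. Suppose that not all $\beta_j$ vanish, and let $j$ be the first index with $\beta_j \neq 0$.

    Choose $2\omega = a_1 + a_j + \varepsilon$ with $\varepsilon > 0$ small. Then $P_{1j}$ is a piece, it does not contain $0$, and every other piece $P_{il}$ has $i,l < j$. Let $H_*$ be the restriction of $H_f$ to $s(P_{1j})$. It is bounded and non-zero. On $s(P_{1j})$ we have $H_g = \rme^{\rmi\vartheta} H_*$, where
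    \begin{equation*}
        \vartheta(\sigma) := \alpha_1 + \alpha_j + \beta_j \bigl( \omega + s^{-1}(\sigma) \bigr).
    \end{equation*}
    On the image of every other piece, $H_g$ is a unimodular constant times $H_f$.

    The images of the pieces under $s$ lie at positive distances from one another. For small $\tau > 0$, different pieces therefore do not interact in equation~\eqref{eq:same_autocorrelation}, and the contributions of all pieces except $P_{1j}$ cancel. What remains is
    \begin{equation*}
        \int_\R H_*(\sigma+\tau)\, \overline{H_*(\sigma)} \left( \rme^{\rmi(\vartheta(\sigma+\tau) - \vartheta(\sigma))} - 1 \right) \dd \sigma = 0.
    \end{equation*}
    We divide by $\tau$ and let $\tau \to 0$. Since translation is continuous in $L^2$, we obtain $\int \abs{H_*}^2 \vartheta' = 0$. This is impossible, because $\vartheta' = \beta_j (s^{-1})'$ has a strict sign. Thus (a) holds.

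    \emph{The phases.} We may now assume that $\beta = 0$, so that $h_g = \rme^{\rmi(\alpha_i + \alpha_j)} h_f$ on $P_{ij}$. Let $W$ be the non-empty open interval of all $\omega$ for which $2\omega$ is interior to both $J_i + J_j$ and $J_l + J_m$. It suffices to find one $\omega \in W$ for which $h_g/h_f$ is the same constant on all pieces. If $\hat f(\omega) \neq 0$ for some $\omega \in W$, then equation~\eqref{eq:reflection} provides this. That is always the case when $l = m$, since then $W \subset J_l$.

    Otherwise $W$ is disjoint from $\supp \hat f$, and we use the hypothesis in (b). It gives $s(\eta) = k''(\omega) \eta^2$ on every piece. Let $e_1,\dots,e_4$ be endpoints of bands. The equation
    \begin{equation}\label{eq:generic}
        (e_1-\omega)^2 + (e_2-\omega)^2 = (e_3-\omega)^2 + (e_4-\omega)^2
    \end{equation}
    is affine in $\omega$. It holds identically only if $e_1 + e_2 = e_3 + e_4$ and $e_1^2 + e_2^2 = e_3^2 + e_4^2$, that is, only if $\{e_1,e_2\} = \{e_3,e_4\}$ as multisets. We can therefore choose $\omega \in W$ so that equation~\eqref{eq:generic} holds only in these trivial cases.

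    Let $[p_r,q_r]$, $r = 1,\dots,N$, be the images of the pieces under $s$, and let $H_r$ be the restriction of $H_f$ to $[p_r,q_r]$. Then $\supp H_r = [p_r,q_r]$, and $H_g = \sum_r c_r H_r$ with unimodular constants $c_r$. Since $\omega$ lies in a gap, each of the $2N$ distinct numbers $p_r,q_r$ has the form $k''(\omega)(e-\omega)^2$ for a band endpoint $e$. By the choice of $\omega$, an equality $q_r + p_{t'} = q_t + p_{r'}$ thus forces $r = t$ and $r' = t'$. In other words, the $N^2$ numbers $q_r - p_{r'}$ are distinct.

    Equation~\eqref{eq:same_autocorrelation} now reads
    \begin{equation*}
        \sum_{r,r'} \left( c_r \overline{c_{r'}} - 1 \right) H_r \ast \tilde H_{r'} = 0.
    \end{equation*}
    By Titchmarsh's theorem, $\max \supp (H_r \ast \tilde H_{r'}) = q_r - p_{r'}$. If some coefficient in the sum were non-zero, then among the terms with non-zero coefficient exactly one would have the largest such value. No other term could cancel it. Hence all $c_r$ are equal, which proves \eqref{eq:additive}.
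\end{proof}

Relative phases of well-separated bands are known to escape several methods of pulse measurement \cite{keusters}. For two bands, Theorem~\ref{thm:bands} gives the exact threshold for every dispersion law.

\begin{corollary}
    Let the spectrum of $f \in X$ consist of two disjoint compact intervals $J_1$ and $J_2$ at distance $\delta$. The trace determines $f$ within $X$, up to a constant phase and a time shift, if and only if $\delta < \max(\abs{J_1},\abs{J_2})$.
\end{corollary}

\begin{proof}
    The interval $J_1 + J_2$ overlaps $J_l + J_l$ exactly when $\delta < \abs{J_l}$. If this happens for $l = 1$ or $l = 2$, then the corresponding relation \eqref{eq:additive} gives $\alpha_1 \equiv \alpha_2$. Otherwise, \eqref{eq:additive} imposes no condition. We then multiply $\hat f$ by a function in $C_c^\infty(\R)$ that equals $1$ on $J_1$ and $-1$ on $J_2$. The resulting pulse lies in $X$, has the same trace as $f$, and is not equivalent to $f$.
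\end{proof}

\begin{remark}\label{rem:calibration}
    In practice, the trace is multiplied by an unknown positive function of $\Omega$, which describes the response of the crystal and the spectrometer. By Proposition~\ref{prop:local}, this does not affect the recovery of the phase of $\hat f$, up to an affine function, on any interval where $\hat f$ has no zeros. If $\lvert \hat f \rvert$ is measured separately, the same proposition determines the response at all $\Omega = 2\omega$ with $\hat f(\omega) \neq 0$. The proof of Theorem~\ref{thm:main} uses the trace only at these frequencies, so its conclusion remains valid.
\end{remark}

For $k(x) = x^2$, the dispersed pulse solves the free Schr\"odinger equation. Recovery of a solution $u$ from $\abs{u}$ is studied in \cite{jaming,pineau}. Corollary~\ref{cor:uniqueness}(b) gives the following counterpart for the Fourier magnitude of $u^2$.

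\begin{theorem}
    Let $u$ and $v$ solve $\rmi \partial_z u = \partial_t^2 u$ with initial data $f,g \in L^1(\R) \cap L^2(\R)$, where $\supp \hat f = \R$. Suppose that the Fourier transforms of $u(z,\cdot)^2$ and $v(z,\cdot)^2$ have the same magnitude on a fixed non-empty open interval, for all sufficiently large $\abs{z}$. Then there are $\alpha,\beta \in \R$ such that $v(z,t) = \rme^{\rmi\alpha} u(z,t+\beta)$.
\end{theorem}

\end{document}
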